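\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\uK}{\underline K}
\newcommand{\AEz}{\mathcal{AE}_0}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\KK}{\operatorname{KK}}
\newcommand{\Hom}{\operatorname{Hom}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Extensions of circle algebras]{A short classification of direct limits of extensions of circle algebras by purely infinite C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Classification, real rank zero, isometries, total $K$-theory}
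\subjclass[2020]{Primary: 46L35}

\begin{abstract}
We give a short proof, in corrected form, of Ruiz's classification of unital $\AEz$-algebras with real rank zero. A correction is needed, since two such algebras can have isomorphic invariants without being isomorphic. We show that an isomorphism of the invariants lifts if and only if it satisfies a positivity condition on $K$-theory with coefficients. The proof rests on approximating an isometry by a long cyclic tower plus a unitary with finite spectrum.
\end{abstract}
\maketitle

\section*{INTRODUCTION}

Elliott \cite{E} classified the real rank zero direct limits of circle algebras by $K$-theory. To reach algebras with non-unitary isometries, Lin and Su \cite{LS} introduced an invariant $V_*$ made from projections and hyponormal partial isometries. They applied it to limits of generalized Toeplitz algebras, and Lin \cite{L2} applied it to limits of extensions of circle algebras by stabilized Cuntz algebras.

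Ruiz \cite{R} admitted more general purely infinite simple ideals and called the limits $\AEz$-algebras. His main theorem \cite[Theorem 6.1]{R} concerns the pair $\Inv=(V_*,\widetilde K)$, where $\widetilde K$ records total $K$-theory. It asserts that, for unital $\AEz$-algebras with real rank zero, every unit-preserving isomorphism $\alpha$ of $\Inv$ is induced by an isomorphism of the algebras.

\emph{That statement is false as it stands.} Example \ref{ex1} gives non-isomorphic algebras with isomorphic invariants. Example \ref{ex2} shows that $\alpha$ need not lift even if it respects all ideals. We therefore determine exactly when the conclusion holds. Theorem \ref{main} says that, on the whole class considered in \cite{R}, $\alpha$ lifts if and only if it preserves certain sets $P_n$, which are mod $n$ versions of $V_*$. This is automatic when $K_0$ is torsion free. The classification by $V_*$ alone in \cite[Corollary 6.2]{R} is recovered unchanged.

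We know of no proof later than that of \cite{R}. There the finite quotients are first intertwined using the work of Elliott and Gong \cite{EG}. The intertwining is then lifted, case by case, with the help of a study of automorphisms and crossed products. Here all of this is replaced by Proposition \ref{tower}: any isometry is close to the sum of a unitary with finite spectrum and a cyclic shift of large length $N$ with one isometric weight. A change of the weight can be spread along the $N$ levels, at a cost of $\pi/N$. The argument treats unitaries and proper isometries alike, and ideals and quotients together. No classification theorem for non-simple algebras is used.

Spreading a perturbation along a tower is Berg's technique \cite{B}. It also underlies the lemma of R\o rdam in \cite[Section 2]{R}. Splitting off a finite dimensional summand is familiar from \cite{EG}. The shift model of the building blocks and the description of their semigroups are in \cite{R}, and we reprove what we need. Dadarlat and Loring \cite{DL1} showed that mod $p$ $K$-theory has to be ordered, and Example \ref{ex1} is a purely infinite example of their kind. Limits of direct sums of Kirchberg algebras were classified with such an order by Dadarlat and Pasnicu \cite{DP}. Eilers, Restorff and Ruiz \cite{ERR} found that maps of six-term sequences with coefficients need not lift. This is the phenomenon behind Example \ref{ex2}, and our algebras $T_n$ play the part of their dimension drop extensions. For AF ideals, see the recent work \cite{ELN}.

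Section 1 lists the results we quote and describes the building blocks. Section 2 contains three elementary lemmas on isometries, and Section 3 treats the invariant. Uniqueness and existence are proved in Sections 4 and 5. The classification and the two examples are in Section 6.

\section{DEFINITIONS AND BASIC PROPERTIES}

\subsection{PRELIMINARIES}
(1) A Kirchberg algebra is a separable nuclear purely infinite simple C*-algebra. We write $\mathcal N$ for the bootstrap class of \cite{RS}, $\{e_{ij}\}_{i,j\ge0}$ for the matrix units of $\K$, and $z$ for the generator of $C(S^1)$. The ideal generated by a projection $p$ is $J_p$.

(2) A partial isometry $s$ is \textbf{hyponormal} if $ss^*\le s^*s$. Its \textbf{support} is $s^*s$ and its \textbf{defect} is $s^*s-ss^*$. It is an isometry of the corner given by its support, and $\tilde s=s+1-s^*s$ is an isometry of the unitization.

(3) We use the following facts freely \cite{BP,C,Z}. A Kirchberg algebra has real rank zero and is unital or stable. Its nonzero projections are properly infinite, and their equivalence classes correspond bijectively to $K_0$. Its $K_1$-group is $U/U_0$. Hereditary subalgebras of an algebra with real rank zero have real rank zero and have approximate units of projections. A partial isometry in a stable algebra $D$ extends to a unitary in $1+D$.

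(4) Total $K$-theory, with the Bockstein operations $\Lambda$, is denoted by $\uK$.

Apart from the UCT, we quote four theorems. Versions of all four are also quoted in \cite{R}.

\begin{theorem}[Kirchberg, Phillips; see {\cite[Theorems A and B]{G}}]\label{KP}
Let $A$ be unital, separable and nuclear, and let $C$ be a unital Kirchberg algebra. Every element of $\KK(A,C)$ taking $[1]$ to $[1]$ is the class of a unital monomorphism. Two unital monomorphisms with the same class are asymptotically unitarily equivalent.
\end{theorem}

\begin{theorem}[Kirchberg; see {\cite[Theorems 6 and 17]{EK}}]\label{abs}
A unital essential extension of a separable nuclear C*-algebra by a stable Kirchberg algebra absorbs every unitally split extension.
\end{theorem}

\begin{theorem}[{\cite{DL2}, \cite[7.13]{RS}}]\label{umct}
Let $A\in\mathcal N$ have finitely generated $K$-theory. Then $\KK(A,D)=\Hom_\Lambda(\uK(A),\uK(D))$ for separable $D$, and $\KK(A,-)$ commutes with direct limits of sequences.
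\end{theorem}

\begin{theorem}[Lin \cite{L1}]\label{FU}
In a unital C*-algebra with real rank zero, the unitaries with finite spectrum are dense in $U_0$.
\end{theorem}

\subsection{$\mathcal E$-ALGEBRAS}
Let $A$ be a unital essential extension of $C(S^1)$ by a non-unital Kirchberg algebra $I\in\mathcal N$ with finitely generated $K$-theory. In \cite{R}, a corner $pM_n(A)p$ is called an \textbf{$\mathcal E$-algebra} if the image of $p$ in $M_n(C(S^1))$ is $0$ or $1$. It is an \textbf{$\mathcal E_0$-algebra} if $K_1(I)=0$, or if $K_1(I)$ is torsion free and the index map of $A$ is not injective. An \textbf{$\AEz$-algebra} is the limit of a sequence of finite direct sums of these. We shall use only that $K_1(I)$ is torsion free.

Let $\mathcal T=C^*(S)$ be the Toeplitz algebra. For a unital C*-algebra $B$ put
\[
T(B)=B\otimes\K+1\otimes\mathcal T\subset B\otimes\mathcal T .
\]
This is an essential extension of $C(S^1)$ by $B\otimes\K$, generated by $S$ and $B=B\otimes e_{00}$. Suppose $s\in D$ is hyponormal with defect $p$, and $\rho:B\to pDp$ is unital. Then there is a unique homomorphism
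\[
(s,\rho):T(B)\to D,\qquad S\mapsto s,\quad b\mapsto\rho(b).
\]
Indeed, represent $D$ faithfully and take the Wold decomposition of $s$. Use $\rho\otimes\mathrm{id}$ on the shift part and the quotient $C(S^1)$ on the unitary part.

\begin{proposition}\label{model}
Every $\mathcal E_0$-algebra is stably isomorphic to $B$ or $T(B)$, where $B\in\mathcal N$ is a unital Kirchberg algebra with $K_*(B)$ finitely generated and $K_1(B)$ torsion free.
\end{proposition}

\begin{proof}
The algebra is a full corner of $M_n(I)$ or $M_n(A)$. Choose a nonzero projection $q\in I$ such that $-[q]$ is the index of $z$, and write $I=B\otimes\K$ with $B=qIq$. The Busby maps of $A$ and $T(B)$, restricted to $C_0(S^1\setminus\{1\})$, have the same class in $\operatorname{Ext}(C_0(\mathbb R),I)\cong K_0(I)$. So they become unitarily equivalent after adding split extensions. Unitizing and applying Theorem \ref{abs} gives $A\cong T(B)$.
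\end{proof}

We work with stable algebras until Section 6. A \textbf{block} is $B\otimes\K$ or $T(B)\otimes\K$, with $B$ as in Proposition \ref{model}. A \textbf{stage} is a finite direct sum of blocks, and a \textbf{limit algebra} is the limit of a sequence of stages. Connecting maps are usually omitted from the notation.

For a limit algebra $D$, let $I(D)$ be the ideal generated by the properly infinite projections, and let $\pi:D\to Q(D)$ be the quotient map. For a block, $I(D)=B\otimes\K$ and $Q(D)$ is $0$ or $C(S^1)\otimes\K$. Both $I$ and $Q$ are functorial and commute with the limits. The \textbf{rank} of a projection $e$ in a block is the rank of $\pi(e)$.

\begin{lemma}\label{basic}
Let $D$ be a limit algebra, and let $p\in I(D)$ and $e\in D$ be projections.

(1) The maps $\uK(J_p)\to\uK(I(D))$, $K_1(I(D))\to K_1(D)$ and $K_1(I(D);\Z/n)\to K_1(D;\Z/n)$ are injective. The groups $K_1(J_p)$ and $K_1(D)/K_1(J_p)$ are torsion free.

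(2) Every element of $K_1(J_p)$ is the class of a unitary of $pDp$. The equivalence classes of projections generating $J_p$ correspond bijectively to $K_0(J_p)$.

(3) A unitary of $eDe$ with class $0$ in $K_1(D)$ lies in $U_0(eDe)$.

(4) If $D$ is a block and $q\ne0$ is a projection whose rank is at least that of $e$, then $e\precsim q$.
\end{lemma}

\begin{proof}
By continuity we may assume that $D$ is a block, so $J_p$ is $0$ or $I=I(D)$. The unit of $C(S^1)$ lifts, so the exponential maps vanish, with or without coefficients. Thus $K_1(D)$ is an extension of a subgroup of $\Z$ by $K_1(I)$, and (1) follows. Part (2) is among the facts recalled above.

(3) The image of the unitary in $\pi(eDe)$ has winding number $0$, so it lifts to $U_0(eDe)$. Hence we may assume that the unitary lies in $e+eIe$. Its class in $K_1(eIe)$ vanishes by (1), and $eIe$ is a Kirchberg algebra if $e\ne0$.

(4) Choose $x\in qDe$ with $e-x^*x\in I$. For a sufficiently large projection $e_0\in eIe$, the compression of $x^*x$ by $e-e_0$ is invertible, so $e-e_0\precsim q$. Enlarging $e_0$ if $e_0\neq e$, we may assume that this leaves a nonzero complement $q_0\le q$. Then $q_0Iq_0\ne0$, so $e_0\precsim q_0$.
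\end{proof}

We regard the injections in (1) as inclusions.

\section{PERTURBATION LEMMAS}

In this section $s$ is an isometry in a unital C*-algebra $C$, with defect $p$. A projection $g$ is \textbf{$N$-wandering} for $s$ if the projections $s^kgs^{*k}$, $0\le k<N$, are mutually orthogonal.

\begin{lemma}\label{berg}
Let $g$ be $N$-wandering and let $h=h^*\in gCg$. There is a unitary $w\in C$ with
\[
\|wsw^*-\exp(ih)s\|\le\|h\|/N .
\]
If $hp=0$, then $wp=p$.
\end{lemma}

\begin{proof}
Put $h_k=s^khs^{*k}$, $a=\sum_{k<N}\frac{N-1-k}{N}h_k$ and $w=\exp(ia)$. The elements $a$ and $sas^*$ commute, and $a-sas^*=h-\frac1N\sum_{k<N}h_k$. The $h_k$ are orthogonal, so the last term has norm $\|h\|/N$. Since $wsw^*=\exp(i(a-sas^*))s$, the estimate follows. If $hp=0$, then $ap=0$.
\end{proof}

\begin{lemma}\label{gap}
Let $\lambda\in S^1$, $\eta>0$ and $b=(\eta^2-(s-\lambda)^*(s-\lambda))_+$. If $q$ is a projection with $\|b-qb\|<\eta^2$, then the image of $s$ in $C/J_q$ lies in $U_0$. If $C$ has real rank zero, there is such a $q$ with $\|(s-\lambda)q\|\le\eta$.
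\end{lemma}

\begin{proof}
In $C/J_q$ we have $\|b\|<\eta^2$, so $s-\lambda$ is left invertible there. Hence $\lambda$ is not a boundary point of the spectrum, and as $|\lambda|=1$ it is not in the spectrum. The spectrum of a proper isometry is the closed disc, so the image of $s$ is a unitary with a gap in its spectrum. For the last statement, take $q$ from an approximate unit of $\overline{bCb}$.
\end{proof}

\begin{lemma}\label{eigen}
For distinct $\lambda_1,\dots,\lambda_l\in S^1$ and $\epsilon>0$ there is $\delta>0$, independent of $C$ and $s$, with the following property. If $r_j$ are projections with $\|(s-\lambda_j)r_j\|<\delta$, then there are mutually orthogonal projections $r_j'\sim r_j$ and an isometry $s'$ with $\|s-s'\|<\epsilon$ and $s'r_j'=r_j's'=\lambda_jr_j'$.
\end{lemma}

\begin{proof}
Multiplying by $s^*$ and taking adjoints gives $\|r_j(s-\lambda_j)\|<\delta$. Hence $|\lambda_i-\lambda_j|\,\|r_ir_j\|<2\delta$, and for small $\delta$ there are mutually orthogonal $r'_j$ close to $r_j$. The projection $1-\sum r_j'$ almost commutes with $s$. Let $s'$ be $\sum\lambda_jr_j'$ plus the polar part of the compression of $s$ by this projection.
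\end{proof}

\section{THE INVARIANT}

We recall the invariant of \cite[Section 3]{R} in its stable form.

\begin{definition}
Let $D$ be a limit algebra. Let $V(D)$ be its Murray--von Neumann semigroup, and let $k(D)_+$ be the semigroup of homotopy classes of isometries in $1+D$. The usual rotation shows that direct sum and product define the same addition. Every class is $[s]_k:=[\tilde s]_k$ for some hyponormal partial isometry $s\in D$. The defect gives a map $d:k(D)_+\to V(I(D))\subset V(D)$, and $d^{-1}(0)=K_1(D)$. The invariant $V_*(D)$ consists of these data and the set
\[
\overline V(D)=\{([s^*s],[s]_k): s\in D\text{ a hyponormal partial isometry}\}.
\]
The invariant $\widetilde K(D)$ consists of $\uK(I(D))$, $\uK(D)$, $\uK(Q(D))$ and the maps in their six-term sequences. Put $\Inv(D)=(V_*(D),\widetilde K(D))$. For a unital algebra $A$, read $\Inv(A)$ as $\Inv(A\otimes\K)$.

A homomorphism of $V_*$ is a pair of semigroup maps which preserves $0$, commutes with $d$, and takes $\overline V$ into $\overline V$. A homomorphism of $\Inv$ also has three $\Lambda$-linear components. The components commute with the six-term sequences and with the maps $V(I(D))\to K_0(I(D))$, $V(D)\to K_0(D)$ and $K_1(D)\to k(D)_+\to K_1(Q(D))$.
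\end{definition}

The functor $\Inv$ commutes with finite direct sums and with direct limits. Unitarily equivalent homomorphisms induce the same map.

\begin{lemma}\label{k}
Let $x,y\in k(D)_+$ with $dx=dy=[p]$. Then $x=y$ if and only if they have the same image in $K_1(D/J_p)$. In particular, for $\kappa\in K_1(D)$ we have $x+\kappa=x$ if and only if $\kappa\in K_1(J_p)$.
\end{lemma}

\begin{proof}
Represent $x,y$ by isometries $s,t\in1+D$, with $p=1-ss^*$. Adding an equivalence of the defects to $ts^*$ gives a unitary $u$ with $t=us$. If the images agree, then $[u]\in K_1(J_p)$, so $[u]=[v]$ for a unitary $v\in pDp$. As $\tilde vs=s$, we get $y=[v]+x=x$. The converse is clear.
\end{proof}

\begin{lemma}\label{support}
Let $D$ be a stage and $x\in k(D)_+$. Then $x=[s_0]_k$ for some $s_0\in D$ such that $s_0^*s_0\precsim q$ for every projection $q$ for which $x$ vanishes in $k(D/J_q)_+$.
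\end{lemma}

\begin{proof}
We may assume that $D$ is a block and $x\ne0$, so that each such $q$ is nonzero. Put $e=0$ if $x$ vanishes in $K_1(Q(D))$, and $e=1\otimes e_{00}$ otherwise. The rank of $q$ is at least that of $e$.

Represent $x$ by an isometry $t\in1+D$. After multiplying by an element of $U_0$, we may assume $t-1\in eDe+I(D)$. This algebra has an approximate unit of projections $e+e'$ with $e'\in(1-e)I(D)(1-e)$. Let $s_0$ be the polar part of the compression of $t$ by a large one, and apply Lemma \ref{basic}(4).
\end{proof}

Let $B\in\mathcal N$ be unital and let $D$ be separable. Evaluation at $[1]$ and $[z]$ identifies $\KK(C(S^1),D)$ with $K_0(D)\oplus K_1(D)$. For $\kappa\in K_1(D)$, let $\hat\kappa\in\KK(T(B),D)$ be the pullback of $(0,\kappa)$. If $v$ is a unitary of class $\kappa$ in the corner given by $s^*s$, we call $(sv,\rho)$ a \textbf{twist} of $(s,\rho)$ by $\kappa$. In a limit algebra we can twist by any $\kappa\in K_1(J_{\rho(1)})$, by Lemma \ref{basic}(2). By Lemma \ref{k}, such a twist does not change $[s]_k$.

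\begin{lemma}\label{twist}
(1) A twist by $\kappa$ adds $\hat\kappa$ to the $\KK$-class.

(2) An element of $\KK(T(B),D)$ which restricts to $0$ on $B$ and kills $[1]$ is of the form $\hat\kappa$.

(3) $\hat\kappa=0$ if and only if $\kappa=\theta([1_B])$ for some homomorphism $\theta:K_0(B)\to K_1(D)$.
\end{lemma}

\begin{proof}
(1) Put $e=s^*s$. Rotate $v\oplus e$ to $e\oplus v$ and multiply on the left by $s\oplus e$. This joins $sv\oplus e$ to $s\oplus v$ with constant defect. Hence $[(sv,\rho)]-[(s,\rho)]=[(v,0)]-[(e,0)]=\hat\kappa$.

For (2) and (3), use the exact sequence
\[
\KK^1(B,D)\to\KK(C(S^1),D)\to\KK(T(B),D)\to\KK(B,D).
\]
The first map is $y\mapsto(0,\pm y_*[1_B])$, and by the UCT every $\theta$ is induced by some $y$.
\end{proof}

Put $T_n=T(M_n)\cong C^*(S^n,\K)\subset\mathcal T$, and let $q_n$ be a minimal projection of $M_n$. The six-term sequences give $K_1(T_n)=0$ and $K_0(T_n)=\Z[1]\oplus(\Z/n)[q_n]$. They also show that $K_1(T_n;\Z/n)\cong\Z/n$ has a unique generator $\xi_n$ lifting $[z]\bmod n$. Thus $\hat\kappa(\xi_n)=\kappa\bmod n$.

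\begin{definition}\label{pos}
For $n\geq2$ and a homomorphism $\tau:T_n\to D$, put
\[
\langle\tau\rangle=\bigl([\tau(1)],\,[\tau(S)]_k,\,[\tau(q_n)],\,\tau_*\xi_n\bigr)\in V(D)\times k(D)_+\times V(D)\times K_1(D;\Z/n).
\]
Let $P_n(D)$ be the set of all $\langle\tau\rangle$. A homomorphism of $\Inv$ is \textbf{positive} if it takes $P_n$ into $P_n$ for all $n\ge2$.
\end{definition}

So $P_n(D)$ records the hyponormal partial isometries whose defect has been divided into $n$ equivalent parts. Maps induced by $*$-homomorphisms are clearly positive.

\begin{lemma}\label{three}
If $\langle\tau\rangle$ and $\langle\tau'\rangle$ have the same first three entries, then $\tau'_*\xi_n-\tau_*\xi_n=\kappa\bmod n$ for some $\kappa\in K_1(J_{\tau(q_n)})$.
\end{lemma}

\begin{proof}
Write $\tau=(s,\rho)$ and $\tau'=(t,\sigma)$. Since $ss^*\sim tt^*$ and $\rho(q_n)\sim\sigma(q_n)$, after a conjugation we have $ss^*=tt^*$ and $\rho=\sigma$. Then $\tau'$ is a twist of $\tau$ by $\kappa=[s^*t]$. Apply Lemmas \ref{k} and \ref{twist}(1).
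\end{proof}

\begin{lemma}\label{ideal}
Let $\alpha:\Inv(D)\to\Inv(D')$ be positive, let $p\in I(D)$ be a projection, and let $\alpha[p]=[p']$. Then $p'\in I(D')$ and $\alpha(\uK(J_p))\subset\uK(J_{p'})$.
\end{lemma}

\begin{proof}
The relation $2[p]\le[p]$ passes to $p'$, so $p'\in I(D')$. A projection lies in $J_p$ exactly when its class is dominated by a multiple of $[p]$, so $\alpha(V(J_p))\subset V(J_{p'})$. This settles $K_0(J_p)$ and $K_0(J_p;\Z/n)=K_0(J_p)\otimes\Z/n$. The case of $K_1(J_p)$ follows from Lemma \ref{basic}(2), because $\alpha$ preserves $\overline V$.

An element of $K_0(J_p)$ killed by $n$ is the class of a projection $q$ generating $J_p$. Then $p\oplus q^{\oplus n}\sim p$, which gives $\tau:T_n\to J_p$ with $\tau(q_n)\sim q$. The Bockstein image of $\xi_n$ generates $(\Z/n)[q_n]$, so the elements $\tau_*\xi_n$ have all possible Bockstein images. After twisting, they exhaust $K_1(J_p;\Z/n)$. Finally $\alpha\langle\tau\rangle=\langle\tau'\rangle$ for some $\tau'$, and $\tau'$ maps into $J_{p'}$ because $\tau'(1)\in J_{p'}$. Lemma \ref{basic}(1) completes the proof.
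\end{proof}

\section{THE UNIQUENESS THEOREM}

\subsection{TOWERS}

\begin{proposition}\label{tower}
Let $E=\varinjlim E_n$ be a limit algebra with real rank zero. Let $s\in E_n$ be a hyponormal partial isometry with support $e$, and let $\epsilon>0$. For every sufficiently large $N$ there are $m\ge n$ and an isometry $t$ of $eE_me$, with the same defect as $s$ and with $\|s-t\|<\epsilon$, of the form
\begin{equation}\label{form}
t=s_0f_{0,N-1}+\sum_{k=0}^{N-2}f_{k+1,k}+u .
\end{equation}
Here $\{f_{kl}\}_{0\le k,l<N}$ are matrix units (possibly zero), $s_0$ is an isometry of $f_{00}E_mf_{00}$, and $u$ is a unitary with finite spectrum in the corner given by $e-\sum f_{kk}$.
\end{proposition}

\begin{proof}
We work in the corners given by $e$, and write $1$ for $e$. It is enough to find $t$ of the form \eqref{form} with $\|s-t\|<4/N$. The defects are then close, and a unitary near $1$ matches them. In particular we may perturb $s$ by arbitrarily small amounts.

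\emph{Step 1: a wandering projection which carries $[s]_k$.}
Let $\lambda_1,\dots,\lambda_{2N}$ be the $2N$-th roots of unity and let $\eta$ be small. For each $\lambda_j$, Lemma \ref{gap} gives $b_j$ and a projection $q_j$ in $eEe$. Passing to a later stage, we get projections $q_j\in eE_me$ with
\[
\|b_j-q_jb_j\|<\eta^2,\qquad\|(s-\lambda_j)q_j\|<2\eta .
\]
By Lemma \ref{gap}, $[s]_k$ vanishes in each $k(E_m/J_{q_j})_+$. By Lemma \ref{support}, there are mutually equivalent projections $r_j\le q_j$, each the support of a representative of $[s]_k$. By Lemma \ref{eigen}, we may assume that the $r_j$ are orthogonal and $sr_j=r_js=\lambda_jr_j$.

Extend the $r_j$ to matrix units $r_{ij}$, and put $f=\frac1{2N}\sum_{i,j}r_{ij}$. Then $f\sim r_1$, so there is an isometry $s_0$ of $fE_mf$ with $[s_0]_k=[s]_k$. By orthogonality of characters, $f$ is $2N$-wandering for $s$. Let $p$ be the defect of $s$. The projections $s^kps^{*k}$ are orthogonal to each other and to the $r_j$. So, with $f'=s^Nfs^{*N}$, the projection $g=f+f'+p$ is $N$-wandering.

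\emph{Step 2: closing the tower.}
The defect $p_0$ of $s_0$ is equivalent to $p$. Choose $x$ with $x^*x=p$ and $xx^*=p_0$, and put
\[
c=s_0s^{*N}+x,\qquad v=c+c^*+1-g .
\]
Then $c^*c=f'+p$ and $cc^*=f$, so $v$ is a self-adjoint unitary. Thus $v=\exp(ih)$ with $h=h^*\in gE_mg$ and $\|h\|\le\pi$. By Lemma \ref{berg}, a unitary conjugate of $vs$ is within $\pi/N$ of $s$.

Put $f_{kl}=s^kfs^{*l}$ for $0\le k,l<N$, and $R=\sum f_{kk}$. We have $vs^Nf=s_0$, and $v$ acts as the identity on $f_{kk}$ for $0<k<N$. Hence
\[
vsR=s_0f_{0,N-1}+\sum_{k=0}^{N-2}f_{k+1,k}.
\]
The range projection of $vsR$ is $R-p_0$, and that of $vs$ is $1-vpv=1-p_0$. Therefore $u=vs(1-R)$ is a unitary of the corner given by $1-R$.

\emph{Step 3: the remaining unitary.}
The isometry $vsR$ is the product of $s_0+R-f$ and a permutation matrix. So
\[
[s]_k=[vs]_k=[s_0]_k+[u]=[s]_k+[u].
\]
By Lemmas \ref{k} and \ref{basic}(2), $[u]=-[y]$ for a unitary $y\in pE_mp$. Replace $x$ by $xy^*$. This changes $v$ to $\tilde yv\tilde y^*$, hence $vs$ to $\tilde yvs$ and $u$ to $\tilde yu$. So we may assume $[u]=0$. By Lemma \ref{basic}(3) and Theorem \ref{FU}, at a later stage $u$ is as close as we wish to a unitary with finite spectrum.
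\end{proof}

\subsection{UNIQUENESS}

\begin{lemma}\label{align}
Let $D$ be a stage and let $B$ be as in Proposition \ref{model}. Let $\varphi=(s,\rho)$ and $\psi=(t,\sigma)$ be homomorphisms $T(B)\to D$ with
\begin{equation}\label{same}
\begin{gathered}
s^*s\sim t^*t,\qquad [s]_k=[t]_k,\\
[\rho]=[\sigma]\text{ in }\KK(B,I(D)),\qquad[\varphi]=[\psi]\text{ in }\KK(T(B),D).
\end{gathered}
\end{equation}
Let $\mathcal F\subset B$ be finite and $\epsilon>0$. After conjugating $\varphi$ by a partial isometry from $s^*s$ to $t^*t$, we can arrange that $\rho(1)=\sigma(1)$, that $\|\rho(b)-\sigma(b)\|<\epsilon$ for $b\in\mathcal F$, and that $[s^*t]=0$ in $K_1(D)$.
\end{lemma}

\begin{proof}
We may assume that $D$ is a block. The range projections of $s$ and $t$ are equivalent, and so are their defects. So we may assume that they have the same support and the same defect $p$. If $p=0$ we are done.

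Otherwise $pDp$ is a full corner of $I(D)$, and Theorem \ref{KP} gives a path of unitaries of $pDp$ which asymptotically conjugates $\rho$ to $\sigma$. Conjugate $\varphi$ by $\tilde w$, where $w$ is far along this path. Now $\rho$ is within $\epsilon/2$ of $\sigma$ on $\mathcal F$, and is homotopic to $\sigma$ through unital maps into $pDp$. Hence $(s,\sigma)$ and $(t,\sigma)$ have the same $\KK$-class.

Put $\kappa=[s^*t]$. By Lemma \ref{twist}, $\kappa=\theta([1_B])$ for some $\theta:K_0(B)\to K_1(D)$. By Lemma \ref{k}, $\kappa$ lies in $K_1(I(D))$. This subgroup is a direct summand, because the quotient embeds in $\Z$. So we may take $\theta$ with values in $K_1(I(D))=K_1(pDp)$.

By the UCT and Theorem \ref{KP}, there is a unital homomorphism $\mu:B\otimes C(S^1)\to pDp$ with $[\mu|_B]=[\rho]$ such that $y=\mu(1\otimes z)$ has class $-\kappa$. By Theorem \ref{KP} again, we may take $\mu|_B$ within $\epsilon/4$ of $\rho$ on $\mathcal F$. Conjugating $\varphi$ by $\tilde y$ moves $\rho$ by less than $\epsilon/2$ on $\mathcal F$. It replaces $s$ by $s\tilde y^*$, and hence $\kappa$ by $0$.
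\end{proof}

\begin{theorem}\label{uniq}
Let $E=\varinjlim E_n$ and $E'=\varinjlim E_n'$ be limit algebras with real rank zero. For finite $\mathcal F\subset E_n$ and $\epsilon>0$, there is $m\ge n$ with the following property. If $\varphi,\psi:E_m\to E'$ factor through a stage of $E'$ and $\Inv(\varphi)=\Inv(\psi)$, then there is a unitary $w\in1+E'$ with $\|w\varphi(a)w^*-\psi(a)\|<\epsilon$ for $a\in\mathcal F$.
\end{theorem}

\begin{proof}
Let $A\otimes\K$ be a summand of $E_n$, with $A=B$ or $T(B)$. It suffices to treat $\mathcal F\subset A$ and to find a partial isometry $w$ from $\varphi(1_A)$ to $\psi(1_A)$. Indeed, $\sum_{j<l}\psi(1\otimes e_{j0})w\varphi(1\otimes e_{0j})$ then serves for $M_l(A)$, and the sum of these elements over the summands extends to a unitary.

If $A=B$, apply Theorem \ref{umct} to pass to a stage of $E'$, and Theorem \ref{KP} in each of its blocks.

Let $A=T(B)$, and write its inclusion in $E_n$ as $(s,\rho)$. We may assume $\mathcal F=\{S\}\cup\mathcal F_0$ with $\mathcal F_0\subset B$. Take $N>\pi/\epsilon$, $m$ and $t$ from Proposition \ref{tower}. The defect of $s_0$ is $\rho(1)$, so $(s_0,\rho):A\to E_m$ is defined. By continuity and Theorem \ref{umct}, its composites with $\varphi$ and $\psi$ satisfy \eqref{same} at some stage of $E'$. Let $w_0$ be the partial isometry from $\varphi(f_{00})$ to $\psi(f_{00})$ given by Lemma \ref{align}.

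For each minimal spectral projection $r$ of $u$, choose a partial isometry $w_r$ from $\varphi(r)$ to $\psi(r)$. Conjugate $\varphi$ by
\[
\sum_k\psi(f_{k0})w_0\varphi(f_{0k})+\sum_rw_r .
\]
Now $\varphi$ and $\psi$ agree on $u$, on $\rho(1)$ and on the $f_{kl}$, and they are within $\epsilon$ on $\mathcal F_0$. Moreover $\psi(t)=\tilde y\varphi(t)$, where $y=\psi(s_0)\varphi(s_0)^*$ is a unitary of class $0$ in the corner given by $g=\psi(s_0s_0^*)$.

By Lemma \ref{basic}(3) and Theorem \ref{FU}, $\|\tilde y-\exp(ih)\|<\epsilon$ for some $h=h^*\in gE'g$ with $\|h\|\le\pi$. The projection $g$ is $N$-wandering for $\varphi(t)$ and orthogonal to its defect. Lemma \ref{berg} gives a further conjugation which fixes $\varphi(B)$ pointwise and brings $\varphi(t)$ within $2\epsilon$ of $\psi(t)$. Then $\varphi(s)$ is within $4\epsilon$ of $\psi(s)$, which suffices.
\end{proof}

\section{THE EXISTENCE THEOREM}

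\begin{theorem}\label{exist}
Let $E$ and $E'$ be limit algebras and let $\alpha:\Inv(E)\to\Inv(E')$ be positive. Let $\iota:E_m\to E$ be the canonical map. There is a homomorphism $\varphi:E_m\to E'$, factoring through a stage, with $\Inv(\varphi)=\alpha\circ\Inv(\iota)$.
\end{theorem}

\begin{proof}
The stages of $E'$ are stable. So it suffices to define $\varphi$ on $A=B$ or $T(B)$, for each summand $A\otimes\K$ of $E_m$. Put $\beta=\alpha\circ\Inv(\iota|_A)$, which is positive.

\emph{Step 1: a first choice of $\varphi$.}
Choose a projection $p$ in a stage of $E'$ with $[p]=\beta[1_B]$, and put $J=J_p\subset E'$. If $A=T(B)$, we take $p$ to be the defect of a hyponormal partial isometry $s$ with $([s^*s],[s]_k)=\beta([1_A],[S]_k)$. By Lemma \ref{ideal} and Theorem \ref{umct}, $\beta$ restricts to an element of
\[
\KK(B,J)=\varinjlim_l\KK(B,pE_l'p)
\]
taking $[1]$ to $[p]$. For large $l$, the algebra $pE'_lp$ is a finite direct sum of Kirchberg algebras, and Theorem \ref{KP} realizes this element by a unital map $\rho:B\to pE'_lp$. Put $\varphi=\rho$ or $\varphi=(s,\rho)$ respectively. Then $\varphi_*=\beta$ on $\uK(I(A))$. The same holds on $\uK(Q(A))$, which is zero or generated over $\Lambda$ by $[1]$ and $[z]$.

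\emph{Step 2: the semigroups.}
If $0\ne x\in V(I(A))$, then $\varphi_*x$ and $\beta x$ both generate $J$, so they are equal by Lemma \ref{basic}(2). By Lemma \ref{basic}(4), $V(I(A))$ and $[1_A]$ generate $V(A)$. So $\varphi_*=\beta$ on $V(A)$.

Consequently $\varphi_*$ and $\beta$ both induce homomorphisms $k(A)_+\to K_1(E'/J)$. By Lemma \ref{k}, two elements of $k(A)_+$ with the same image in $K_1(Q(A))$ become equal after adding the class of a proper isometry, since a nonzero defect is determined by the index. So both homomorphisms factor through $K_1(Q(A))$. This group is zero or generated by the image of $[S]_k$, so they coincide. Hence
\begin{equation}\label{modJ}
\beta x-\varphi_*x\in K_1(J)\qquad(x\in K_1(A)),
\end{equation}
and Lemma \ref{k} gives $\beta x=\varphi_*x$ for all other $x\in k(A)_+$.

\emph{Step 3: correcting $\uK(A)$.}
It remains to arrange that $\varphi_*=\beta$ on $\uK(A)$, and we may assume $A=T(B)$. By Theorem \ref{umct} and Lemma \ref{twist}(2), the difference $\beta-\varphi_*$ on $\uK(A)$ is $\hat\kappa$ for some $\kappa\in K_1(E')$. We claim that $\kappa$ can be chosen in $K_1(J)$. The twist of $\varphi$ by $\kappa$ is then another admissible choice in Step 1, and by Lemma \ref{twist}(1) it induces $\beta$. Recall that $L=K_1(E')/K_1(J)$ is torsion free.

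Suppose $r[1_B]=0$ in $K_0(B)$ for some $r\ge1$. Then $r[z]$ lifts to some $x\in K_1(A)$, and $r\kappa=\hat\kappa(x)$ vanishes in $L$ by \eqref{modJ}. So $\kappa\in K_1(J)$.

Otherwise, modulo torsion, $[1_B]=nc$ with $n\ge1$ and $c$ primitive. Some homomorphism $K_0(B)\to\Z$ then takes $[1_B]$ to $n$. By Lemma \ref{twist}(3) we may change $\kappa$ by any element of $nK_1(E')$, so it suffices to show that $\kappa$ is divisible by $n$ in $L$.

Choose $r\ge2$ with $r[1_B]=rnc$. The defect of $S^r$ is the unit of $M_r(B)$, so it splits into $rn$ equivalent projections. This gives $\tau:T_{rn}\to A$ with $\tau(S)=S^r$. Both $\beta\langle\tau\rangle$ and $\langle\varphi\circ\tau\rangle$ lie in $P_{rn}(E')$, and by Step 2 their first three entries agree. Their last entries differ by $\hat\kappa(\tau_*\xi_{rn})=r\kappa\bmod rn$. By Lemma \ref{three}, $r\kappa$ is divisible by $rn$ in $L$. Since $L$ is torsion free, the claim follows.
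\end{proof}

\section{A CLASSIFICATION RESULT}

For a unital $\AEz$-algebra $E$, put $P_n(E)=P_n(E\otimes\K)$.

\begin{theorem}[Classification Theorem]\label{main}
Let $E$ and $E'$ be unital $\AEz$-algebras with real rank zero, and let
\[
\alpha:(V_*(E),\widetilde K(E))\to(V_*(E'),\widetilde K(E'))
\]
be an isomorphism with $\alpha[1_E]=[1_{E'}]$ in $V(E')$. Then $\alpha$ is induced by an isomorphism $E\to E'$ if and only if $\alpha(P_n(E))=P_n(E')$ for all $n\ge2$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Assume that it holds. By Proposition \ref{model}, $E\otimes\K=\varinjlim E_n$ and $E'\otimes\K=\varinjlim E_n'$ are limit algebras. By Theorem \ref{exist}, $\alpha$ and $\alpha^{-1}$ lift on every stage to homomorphisms into stages. We construct a sequence
\[
E_{n_1}\to E_{m_1}\xrightarrow{\varphi_1}E'_{n_1'}\to E'_{m_1'}\xrightarrow{\psi_1}E_{n_2}\to E_{m_2}\xrightarrow{\varphi_2}\cdots
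\]
in which the $\varphi_j$ lift $\alpha$ and the $\psi_j$ lift $\alpha^{-1}$.

On reaching $E_{n_j}$, choose a finite set $\mathcal F_j\subset E_{n_j}$. Take $m_j$ from Theorem \ref{uniq} for $\mathcal F_j$ and $2^{-j}$, and then choose $\varphi_j$. Choose $\mathcal F_j'$, $m_j'$ and $\psi_j$ in the same way. The composite $E_{m_j}\to E_{n_{j+1}}\to E\otimes\K$ has the same invariant as the canonical map. So after increasing $n_{j+1}$ and conjugating $\psi_j$ by a unitary, $\psi_j\circ\varphi_j$ is within $2^{-j}$ of the connecting map on $\mathcal F_j$. Adjust $\varphi_{j+1}$ likewise on $\mathcal F'_j$.

Let each finite set contain the images of all earlier ones, and let the sets exhaust dense subsets of the stages. We then have an approximate intertwining. By \cite[Theorem 2.1]{E}, the $\varphi_j$ converge pointwise on each stage to an isomorphism $\Phi:E\otimes\K\to E'\otimes\K$.

Every element of the invariant is represented at some stage by projections or isometries, with coefficients where appropriate. Such classes do not change under small perturbations, so $\Phi$ induces $\alpha$. In particular $\Phi(1_E\otimes e_{00})\sim1_{E'}\otimes e_{00}$. After a conjugation these projections are equal, and $\Phi$ restricts to the required isomorphism.
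\end{proof}

\begin{corollary}
Let $E$ and $E'$ be as in Theorem \ref{main}, and suppose that the ideals of all their building blocks have $K_1=0$. Then every unit-preserving isomorphism $V_*(E)\to V_*(E')$ is induced by an isomorphism $E\to E'$.
\end{corollary}

\begin{proof}
Repeat the proof with $V_*$ in place of $\Inv$. By the UCT, the groups $\KK(B,I(D))$ and $\KK(B,J)$ are now groups of homomorphisms on $K_0$, so the classes used are read off from $V$. The last condition of \eqref{same} is not needed, since $\kappa\in K_1(I(D))=0$ there. In Theorem \ref{exist}, Steps 1 and 2 suffice, since $K_1(J)=0$ in \eqref{modJ}.
\end{proof}

\begin{corollary}
If $K_0(E)$ is torsion free, the condition on $P_n$ in Theorem \ref{main} holds automatically.
\end{corollary}

\begin{proof}
Let $\tau=(s,\rho):T_n\to E\otimes\K$. The class of $\tau(q_n)$ in $K_0(E)$ is torsion, hence zero. So $\tau(q_n)$ is equivalent to the defect of a hyponormal partial isometry $t$. Enlarge the supports of $s$ and $t$ to a common projection. As in Lemma \ref{three}, $\tau$ is then conjugate to a twist, by some $\kappa$, of the restriction to $T_n$ of the map $\mathcal T\to E\otimes\K$ given by $t$. Since $K_1(\mathcal T;\Z/n)=0$,
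\[
[s]_k=n[t]_k+\kappa,\qquad\tau_*\xi_n=\kappa\bmod n .
\]
As $\alpha$ preserves $\overline V$ and $d$, there is $\tau'$ such that $\langle\tau'\rangle$ and $\alpha\langle\tau\rangle$ have the same first three entries. The same formulas hold for $\tau'$, $\alpha[t]_k$ and some $\kappa'$. By Lemma \ref{k}, $\alpha\kappa-\kappa'\in K_1(J_{\tau'(q_n)})$. The twist of $\tau'$ by this element realizes $\alpha\langle\tau\rangle$. The argument applies equally to $\alpha^{-1}$.
\end{proof}

We end by showing that in general the condition cannot be dropped.

\begin{example}\label{ex1}
\emph{There are non-isomorphic unital $\AEz$-algebras with real rank zero whose invariants $(V_*,\widetilde K)$ are isomorphic by a map preserving the unit.}

Let $A=M_2(\mathcal O_3)$, so that $K_0(A)=\Z/2$, $[1_A]=0$ and $K_1(A)=0$. Let $B\in\mathcal N$ be the unital Kirchberg algebra with $K_0(B)=0$ and $K_1(B)=\Z$. Both are $\mathcal E_0$-algebras, being corners of the extensions $T(A)$ and $T(B)$, whose index maps vanish.

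By the UCT, $\KK(A,B)=\Z/2$. For $i=0,1$, let $\theta_i:A\to B$ be unital with class $i$. Since $K_1(-;\Z/2)\cong\KK(\mathcal O_3,-)$, the map which $\theta_i$ induces from $K_1(A;\Z/2)=\Z/2$ to $K_1(B;\Z/2)=\Z/2$ is multiplication by $i$. Let $E^i$ be the limit of the algebras $B^n\oplus A$ under
\[
(b_1,\dots,b_n,a)\mapsto(b_1,\dots,b_n,\theta_i(a),a).
\]
It has real rank zero, and $I(E^i)=E^i$.

The semigroup $V(B)$ has a single nonzero element. So has $k(A)_+$, and both $\theta_i$ take it to the unique class of proper isometries of $B$ (Lemma \ref{k}). Hence $V_*(\theta_0)=V_*(\theta_1)$, and the two systems give a unit-preserving isomorphism $V_*(E^0)\cong V_*(E^1)$. By \cite[7.3]{RS}, the induced isomorphism of $K_*$ comes from a $\KK$-equivalence, so it extends to $\uK$. Thus the invariants are isomorphic.

Now $E^i$ is an extension of $A$ by $\bigoplus_{j\ge1}B$, and $A\not\cong B$. So, up to automorphisms of $B$, the surjections $E^i\to B$ are the coordinate maps. On $K_1(-;\Z/2)$, these send the element $(x_1,\dots,x_n,x)$ of the $n$-th stage to
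\[
(x_1,\dots,x_n,ix,ix,\dots).
\]
Therefore the surjections onto $B$ separate the points of $K_1(E^i;\Z/2)$ when $i=1$, and do not when $i=0$. Hence $E^0\not\cong E^1$.
\end{example}

In \cite{R} this obstruction is missed in the proof of Theorem 5.3. The hypothesis there that $\alpha$ is nonzero on each $V(I(E_i))$ does not survive the reduction to one summand of the target.

\begin{example}\label{ex2}
\emph{An automorphism of the invariant need not lift even if it is the identity on $V(E)$, $\uK(I(E))$ and $\uK(E)$.}

Let $A=T(M_2(\mathcal O_\infty))\oplus T(\mathcal O_3)$, and let $\chi_n$ be the characters of $A$ given by a dense sequence in $S^1\sqcup S^1$. Let $E$ be the limit of the algebras $M_{2^n}(A)$ under $a\mapsto a\oplus(\chi_n(a)\otimes1_A)$. The Goodearl algebra $Q(E)$ has real rank zero, since the proportion of identity maps tends to $0$ \cite[Theorem 9]{Go}. As $I(E)$ has real rank zero and $K_1(I(E))=0$, the algebra $E$ has real rank zero \cite[3.14--3.16]{BP}.

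The groups $K_*(Q(E))$ are torsion free, and $K_1(Q(E))=\Z^2$. Up to sign, the index map into $K_0(I(E))=\Z\oplus\Z/2$ is $(a,b)\mapsto(2a,b)$. So $K_1(E)=\Z\kappa$, where $\kappa$ has image $(0,2)$.

Let $\alpha$ act on the odd part of $\uK(Q(E))$ by $(a,b)\mapsto(a,b+2a)$. Let it act on $k(E)_+$ by $x\mapsto x+a(x)\kappa$, where $a(x)$ is the first coordinate of the image of $x$ in $\Z^2$. Let it be the identity elsewhere. With any coefficients, this shear commutes with the index map and fixes its kernel pointwise. Also $d\circ\alpha=d$. If $([e],x)\in\overline V(E)$ and $a(x)\ne0$, then at late stages $e$ has nonzero rank in both summands, so by Lemma \ref{support} it supports every class. Thus $\alpha$ is an automorphism of $\Inv(E)$.

Let $\tau=(S\oplus1,\rho):T_2\to A\subset E$, where $\rho$ is the inclusion of $M_2$ in $M_2(\mathcal O_\infty)$. Let $\tau'$ be its twist by $\kappa$. Then $\langle\tau'\rangle$ and $\alpha\langle\tau\rangle$ have the same first three entries, while their last entries differ by $\kappa\bmod2\ne0$. Since $K_1(I(E))=0$, Lemma \ref{three} shows that $\alpha\langle\tau\rangle\notin P_2(E)$.
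\end{example}

\end{document}
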